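\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Collinear conjugates of a Pisot number]{Three non-real conjugates of a Pisot number can lie on a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11R06, 11R09, 11G50}
\keywords{Pisot numbers, Salem numbers, collinear conjugates, Weil height}

\begin{abstract}
Dubickas and Smyth proved that no three conjugates of a Salem number are collinear. We show that the corresponding statement about the non-real conjugates of a Pisot number is false: there are infinitely many counterexamples in every degree $d\ge 12$ divisible by $6$. On the other hand, the statement is true for all Pisot numbers of degree $d$ smaller than $1.015^d$, and this range is best possible up to the value of the base. We also prove that the slopes of the lines through three conjugates are dense in $\R$, although, apart from the real axis, each slope occurs for only finitely many Pisot numbers. Finally, no line other than the real axis contains five conjugates of a Pisot number $\al\ge 5^d$ of degree $d$.
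\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A real algebraic integer $\al>1$ is called a {\it Pisot number} if each of its other conjugates over $\Q$ has modulus less than $1$. It is called a {\it Salem number} if the largest modulus of its other conjugates equals $1$. The two classes are closely related: Salem \cite{salem} showed that every Pisot number is a limit of Salem numbers. A general reference for both is the book \cite{bert}. Throughout, we count $\al$ among its own conjugates.

Not much is known about the position of the conjugates of a Pisot number inside the unit disc. Hare and Sidorov \cite{HS} studied how close they can come to the origin. Smyth \cite{smy} proved that a circle centred at the origin passes through at most two of them. His result is contained in the following theorem of Mignotte \cite{mig}.

\begin{lemma}[Mignotte]\label{mignotte}
Let $\ga_1,\dots,\ga_d$ be all the conjugates of a Pisot number of degree $d$. If $\ga_1^{k_1}\cdots\ga_d^{k_d}=1$ for some integers $k_1,\dots,k_d$, then these integers are all equal.
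\end{lemma}

Lines through conjugates were investigated by Dubickas and Smyth \cite{DS}. They proved that the conjugates of a Salem number are in general position: no three are collinear, and two distinct lines joining pairs of conjugates can be parallel only if they are vertical. For Pisot numbers they asked two questions, concerning horizontal and vertical lines. These were answered by Dubickas, Hare and Jankauskas \cite{DHJ}, who showed that a horizontal line other than $\R$ contains at most one conjugate of a Pisot number, and a vertical line at most two.

This leaves the general question. Can a line other than the real axis contain three conjugates of a Pisot number? The real axis has to be excluded, since there are totally real Pisot numbers of every degree. The results above point to a negative answer, and we know of no example in the literature.

Nevertheless, the answer is positive. Put $\eta=3+2\sqrt2$ and $t=2\eta^6+2$, and let $u$ and $w$ be the largest roots of
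\[
u^2-\eta t u+1=0 \quad\text{and}\quad w^3-tw^2+1=0.
\]
We shall see that
\begin{equation}\label{example}
\al=\eta u(uw^2-\eta)\approx 7.48\cdot 10^{21}
\end{equation}
is a Pisot number of degree $12$, and that its three conjugates with approximate values
\[
-0.428+0.123i,\qquad -0.167+0.029i,\qquad -0.067-0.007i
\]
lie exactly on a line. This is the first case of our main result.

\begin{theorem}\label{main}
Let $d\ge 12$ be a multiple of $6$. There are infinitely many Pisot numbers of degree $d$ with three non-real conjugates on a line, and at least one of them is smaller than $1400^d$. Moreover, infinitely many Pisot numbers of degree $d$ have exactly $d-6$ non-real conjugates, and these can be partitioned into collinear triples.
\end{theorem}

The exponential size of these examples cannot be avoided. Write $\varphi=(1+\sqrt5)/2$.

\begin{theorem}\label{lower}
Let $\al$ be a Pisot number of degree $d$, and let $\{\al_1,\al_2\}$ and $\{\al_3,\al_4\}$ be different two-element sets of its conjugates, not both contained in $\R$. Suppose that the line through $\al_1,\al_2$ and the line through $\al_3,\al_4$ are not vertical, and that they are parallel or coincide. Then
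\[
\al\ge\varphi^{d/32}>1.015^d.
\]
In particular, this inequality holds if three conjugates of $\al$ lie on a line other than $\R$.
\end{theorem}

Thus, for $d=12,18,24,\dots$, the logarithm of the least Pisot number of degree $d$ with three collinear non-real conjugates has the exact order of magnitude $d$. There are only finitely many Pisot numbers of bounded size and bounded degree, so we also obtain a substitute for the theorem of Dubickas and Smyth.

\begin{corollary}\label{cor}
Let $B>1$. All but finitely many Pisot numbers $\al\le B$ have the following two properties: no line other than $\R$ contains three conjugates of $\al$, and no two distinct non-vertical lines joining pairs of conjugates of $\al$ are parallel.
\end{corollary}

Next, we consider the directions of the lines. By the second part of the following theorem, the result of \cite{DHJ} on horizontal and vertical lines does not extend to any open set of directions.

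\begin{theorem}\label{slopes}
For $s\in\R$, let $\mathcal P(s)$ be the set of Pisot numbers, of all degrees, that have three conjugates on a line of slope $s$ other than $\R$. Then
\begin{itemize}
\item[$(i)$] $\mathcal P(s)$ is finite for every $s$;
\item[$(ii)$] the numbers $s$ for which $\mathcal P(s)$ contains a number of degree $12$ are dense in $\R$.
\end{itemize}
\end{theorem}

Finally, Theorem~\ref{main} has no analogue for five conjugates.

\begin{theorem}\label{five}
If five conjugates of a Pisot number $\al$ of degree $d$ lie on a line other than $\R$, then $\al<5^d$. In particular, there are at most finitely many such $\al$ in each degree.
\end{theorem}

We do not know whether four conjugates can lie on a line other than $\R$, or whether the two lines in Theorem~\ref{lower} can be distinct.

Section~\ref{aux} collects the lemmas that we need, including the estimates behind the example \eqref{example}. Theorems~\ref{lower} and~\ref{five} are proved in Sections~\ref{sec_lower} and~\ref{sec_five}. The first of these proofs combines a height inequality of Beukers and Zagier with Lemma~\ref{mignotte}, a technique applied to linear relations in \cite{DHJ}. In Section~\ref{sec_main} we prove Theorems~\ref{main} and~\ref{slopes}.

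\section{Auxiliary lemmas}\label{aux}

Let $h$ denote the absolute logarithmic Weil height. It takes the same value at conjugate numbers and satisfies $h(\pm\ga\ga')\le h(\ga)+h(\ga')$. A Pisot number $\al$ of degree $d$ has $h(\al)=(\log\al)/d$. The following is Corollary~2.1 of \cite{BZ}.

\begin{lemma}[Beukers and Zagier]\label{bz}
Suppose that the non-zero algebraic numbers $\ga_1,\dots,\ga_r$ have sum $N\in\Z$, while their reciprocals have a sum different from $N$. Then
\[
h(\ga_1)+\dots+h(\ga_r)\ge\tfrac12\log\varphi .
\]
\end{lemma}

To exclude vertical lines we use a result of \cite{DHJ} quoted above.

\begin{lemma}[Dubickas, Hare and Jankauskas]\label{vertical}
A vertical line contains at most two conjugates of a Pisot number.
\end{lemma}

The next criterion is standard.

\begin{lemma}\label{irred}
Let $P\in\Z[x]$ be monic with $P(0)\ne0$. Suppose that $P$ has a simple real root $\al>1$, and that all its other roots lie in $|z|<1$. Then $P$ is irreducible and $\al$ is a Pisot number.
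\end{lemma}

\begin{proof}
If $P$ were reducible, it would have a non-constant monic factor in $\Z[x]$ with all its roots in $0<|z|<1$. The constant term of this factor would be a non-zero integer of modulus less than $1$.
\end{proof}

We now introduce the numbers from which our examples are built. Given complex numbers $\xi$ and $t$, let $u$ run through the two roots of $U$ and $w$ through the three roots of $W$, where
\[
U(x)=x^2-\xi tx+1,\qquad W(x)=x^3-tx^2+1 .
\]
Let $S(\xi,t)$ be the list, with multiplicities, of the six numbers
\begin{equation}\label{A1}
A(u,w)=\xi u(uw^2-\xi).
\end{equation}
By the theorem on symmetric functions,
\begin{equation}\label{Q}
Q(x,\xi,t):=\prod_{u,w}\bigl(x-A(u,w)\bigr)
\end{equation}
is a polynomial in $x,\xi,t$ with integer coefficients, monic of degree $6$ in $x$.

We shall need a second expression for $A(u,w)$. From $w^2(t-w)=1$ and $u-\xi t=-u^{-1}$ we get
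\[
uw^2-\xi=w^2\bigl(u-\xi(t-w)\bigr)=w^2(\xi w-u^{-1}),
\]
and hence
\begin{equation}\label{A2}
A(u,w)=\xi w^2(\xi uw-1).
\end{equation}

For fixed $u$, formula \eqref{A1} is an affine function of $w^2$. This is the source of collinearity. The three numbers $w^2$ are the roots of $y^3-(ty-1)^2$, a polynomial of the kind used by Mignotte \cite{mig2} to produce close roots. For large $t$, two of them are only about $2t^{-5/2}$ apart. This is what allows five of the six numbers \eqref{A1} to be small.

\begin{lemma}\label{large}
Let $\xi\ge5$ and $t\ge2\xi^6$ be real. Then all members of $S(\xi,t)$ are real. One of them lies in the interval $(\xi,\xi^3t^4)$, and the other five have modulus less than
\[
1.01\max\{\xi^{-1},\ \xi^3t^{-1/2}\}<1 .
\]
\end{lemma}

\begin{proof}
Note that $t\ge31250$. The polynomial $W$ is positive at $0$ and $t$, and negative at $-1$, $1$ and $t-1$. So its roots satisfy
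\[
t-1<w_1<t,\qquad -1<w_3<0<w_2<1 .
\]
Since $U(\xi t-1)<0<U(\xi t)$, the roots of $U$ are $u_1$ and $u_1^{-1}$, where
\[
\xi(t-1)<\xi t-1<u_1<\xi t .
\]
Thus all six numbers are real. As $u_1>1$ and $u_1w_1^2-\xi>1$, formula \eqref{A1} gives
\[
\xi<A(u_1,w_1)<\xi u_1^2w_1^2<\xi^3t^4 .
\]

For $j=2,3$ we have $w_j^2=1/(t-w_j)<1/(t-1)$. Therefore, by \eqref{A2},
\begin{align*}
|A(u_1,w_j)|&<\frac{\xi^3t}{(t-1)^{3/2}}+\frac{\xi}{t-1}\\
&=\frac{\xi^3}{\sqrt t}\left(\Bigl(\frac t{t-1}\Bigr)^{3/2}+\frac{\sqrt t}{\xi^2(t-1)}\right)<\frac{1.01\,\xi^3}{\sqrt t}.
\end{align*}
Finally, for $j=1,2,3$, formula \eqref{A1} expresses $A(u_1^{-1},w_j)$ as the difference of the two positive numbers
\[
\frac{\xi w_j^2}{u_1^2}<\frac1\xi\Bigl(\frac t{t-1}\Bigr)^2<\frac{1.01}{\xi}
\quad\text{and}\quad
\frac{\xi^2}{u_1}<\frac{\xi}{t-1}<\frac1\xi .
\]
Hence its modulus is less than $1.01/\xi$.
\end{proof}

\begin{lemma}\label{small}
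Let $t$ be a complex number with $|t-2|\le1/100$. Then
\begin{itemize}
\item[$(i)$] every root $w$ of $W$ satisfies $|w|<5/3$;
\item[$(ii)$] if $0<|\xi|\le1/5$, all members of $S(\xi,t)$ lie in $0<|z|<1$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $W(x)=(x-1)(x^2-x-1)-(t-2)x^2$. On the circle $|x|=5/3$,
\[
|(x-1)(x^2-x-1)|\ge\frac23\cdot\frac19>\frac1{36}\ge|(t-2)x^2| .
\]
The three roots of $(x-1)(x^2-x-1)$ lie inside this circle, so $(i)$ follows from Rouch\'e's theorem.

In $(ii)$, each root $u$ of $U$ satisfies
\[
|u|-|u|^{-1}\le|\xi t|\le0.402<\frac54-\frac45,
\]
so $|u|<5/4$. By \eqref{A1},
\[
|A(u,w)|<\frac15\cdot\frac54\left(\frac54\cdot\frac{25}9+\frac15\right)=\frac{661}{720}<1 .
\]
Also $|\xi uw|<5/12$, so $A(u,w)\ne0$ by \eqref{A2}.
\end{proof}

\begin{lemma}\label{line}
Let $\xi\ne0$ and $t>2$ be real, and suppose that $\xi t=2\cos\psi$ with $0<\psi<\pi$. Then the roots of $U$ are $e^{\pm i\psi}$. The three numbers $A(e^{i\psi},w)$ are non-zero and lie on a line with direction $e^{2i\psi}$, and $A(e^{-i\psi},w)=\overline{A(e^{i\psi},w)}$ for each root $w$ of $W$.
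\end{lemma}

\begin{proof}
The values of $W$ at $-1,0,1,t$ alternate in sign, so its roots are real and non-zero. For $u=e^{i\psi}$, the numbers $A(u,w)=-\xi^2u+(\xi w^2)u^2$ therefore lie on the line $-\xi^2u+\R u^2$. They are non-zero because $uw^2$ is not real. The last assertion is immediate from \eqref{A1}.
\end{proof}

\section{Proof of Theorem~\ref{lower}}\label{sec_lower}

Put $\be_j=\overline{\al_j}$ for $j=1,2,3,4$. These numbers are also conjugates of $\al$. The quotient $(\al_1-\al_2)/(\al_3-\al_4)$ is real, so
\[
K:=(\al_1-\al_2)(\be_3-\be_4)=(\al_3-\al_4)(\be_1-\be_2),
\]
and $K\ne0$. Expanding, we obtain
\begin{equation}\label{eight}
\al_1\be_3-\al_1\be_4-\al_2\be_3+\al_2\be_4-\al_3\be_1+\al_3\be_2+\al_4\be_1-\al_4\be_2=0 .
\end{equation}
The sum of the reciprocals of these eight terms is
\begin{multline}\label{recip}
(\al_1^{-1}-\al_2^{-1})(\be_3^{-1}-\be_4^{-1})-(\al_3^{-1}-\al_4^{-1})(\be_1^{-1}-\be_2^{-1})\\
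=K\left(\frac1{\al_1\al_2\be_3\be_4}-\frac1{\al_3\al_4\be_1\be_2}\right).
\end{multline}

We claim that \eqref{recip} is not zero. Otherwise,
\begin{equation}\label{mult}
\frac{\al_1\al_2}{\be_1\be_2}=\frac{\al_3\al_4}{\be_3\be_4}.
\end{equation}
This is a multiplicative relation among the conjugates of $\al$ whose exponents sum to zero. By Lemma~\ref{mignotte}, every conjugate must have the same exponent on the two sides of \eqref{mult}.

The line through $\al_1$ and $\al_2$ is not vertical, so $\al_2\ne\be_1$ and $\al_1\ne\be_2$. Hence the conjugates with positive exponent on the left of \eqref{mult} are precisely the non-real members of $\{\al_1,\al_2\}$. The same argument applies on the right. Thus $\{\al_1,\al_2\}$ and $\{\al_3,\al_4\}$ have the same non-real members.

These sets are different and not both contained in $\R$, so each has exactly one non-real member. After renumbering, $\al_1=\al_3\notin\R$, while $\al_2$ and $\al_4$ are distinct real numbers. The two lines have the same direction and a common point, so they coincide. This line contains $\al_2$ and $\al_4$, so it is the real axis, contrary to $\al_1\notin\R$. The claim is proved.

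We may now apply Lemma~\ref{bz} to \eqref{eight} with $N=0$. Each of the eight terms has height at most $2h(\al)$, so
\[
\frac{16\log\al}{d}\ge\frac12\log\varphi .
\]
This gives $\al\ge\varphi^{d/32}$.

Finally, suppose that three conjugates lie on a line other than $\R$. This line is not vertical, by Lemma~\ref{vertical}, and it contains at most one real point. So the inequality just proved applies to any two different pairs of these conjugates. This proves Theorem~\ref{lower}.

\section{Proof of Theorem~\ref{five}}\label{sec_five}

Let $\al_1,\dots,\al_5$ be distinct conjugates of $\al$ on a line other than $\R$, and put $\be_j=\overline{\al_j}$. The line is not vertical, by Lemma~\ref{vertical}, so $\al_i\ne\be_j$ for $i\ne j$. At most one $\al_j$ is real. Therefore the set
\[
\Sigma=\{\al_1,\dots,\al_5,\be_1,\dots,\be_5\}
\]
consists either of ten non-real conjugates, or of eight non-real conjugates and one real conjugate. In particular, $d\ge9$. Assume that $\al\ge5^d$.

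By collinearity, there is a number $\rho\ne0$ with $\be_i-\be_j=\rho(\al_i-\al_j)$ for all $i,j$. Put
\[
\Delta=\prod_{i<j}(\al_i-\al_j),\qquad
\Delta'=\prod_{i<j}(\be_i-\be_j)=\rho^{10}\Delta,\qquad
\Phi=\Delta\Delta' .
\]
Let $G$ be the Galois group of the normal closure of $\Q(\al)$ over $\Q$. As $\Phi$ is a non-zero algebraic integer,
\begin{equation}\label{norm}
\prod_{\sigma\in G}|\sigma(\Phi)|^{d/|G|}\ge1 .
\end{equation}
By Hadamard's inequality, the Vandermonde determinant of $n$ points of the unit disc has modulus at most $n^{n/2}$. We use this to estimate $|\sigma(\Phi)|$ in three cases.

First, if $\sigma^{-1}(\al)\notin\Sigma$, then $\sigma(\Sigma)$ lies in the unit disc. Hence $|\sigma(\Phi)|\le5^5$.

Second, let $\sigma^{-1}(\al)$ be a non-real member of $\Sigma$. After renumbering, and interchanging the $\al_j$ with the $\be_j$ if necessary, we may assume that $\sigma(\al_1)=\al$. The images of $\al_2,\dots,\al_5$ and of $\be_1,\dots,\be_5$ then lie in the unit disc. Thus
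\[
|\sigma(\Delta)|\le16(\al+1)^4,\qquad
|\sigma(\rho)|=\frac{|\sigma(\be_1)-\sigma(\be_2)|}{|\al-\sigma(\al_2)|}\le\frac2{\al-1}.
\]
Since $\Phi=\rho^{10}\Delta^2$ and $\al\ge5^9$, it follows that
\[
|\sigma(\Phi)|\le\frac{2^{18}(\al+1)^8}{(\al-1)^{10}}\le2^{19}\al^{-2}.
\]

Third, let $\sigma^{-1}(\al)$ be a real member of $\Sigma$. Then both $|\sigma(\Delta)|$ and $|\sigma(\Delta')|$ are at most $16(\al+1)^4$, so $|\sigma(\Phi)|\le2^9\al^8$.

Each conjugate of $\al$ equals $\sigma^{-1}(\al)$ for exactly $|G|/d$ elements $\sigma\in G$. If $\Sigma$ has no real member, \eqref{norm} therefore yields
\[
1\le5^{5(d-10)}\bigl(2^{19}\al^{-2}\bigr)^{10}\le2^{190}\,5^{-15d-50}<1 .
\]
If $\Sigma$ has a real member, it yields
\[
1\le5^{5(d-9)}\bigl(2^{19}\al^{-2}\bigr)^{8}\,2^9\al^8\le2^{161}\,5^{-3d-45}\le2^{161}\,5^{-72}<1,
\]
where the last step uses $5^4>2^9$. Both cases are impossible, so $\al<5^d$.

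\section{Proofs of Theorems~\ref{main} and~\ref{slopes}}\label{sec_main}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $d=6n$ with $n\ge2$. Let $\eta$ be a Pisot number of degree $n$ whose conjugates $\eta_1=\eta,\eta_2,\dots,\eta_n$ satisfy
\begin{equation}\label{fifth}
|\eta_j|\le1/5\qquad(2\le j\le n).
\end{equation}
We shall specify $\eta$ below. Its norm is a non-zero integer, so $\eta\ge5$. Put $t_j=2\eta_j^6+2$ and, with $Q$ as in \eqref{Q}, set
\[
P(x)=\prod_{j=1}^nQ(x,\eta_j,t_j).
\]
This is a monic polynomial in $\Z[x]$ of degree $d$.

For $j\ge2$ we have $|t_j-2|<1/100$. By Lemma~\ref{small}$(ii)$, the roots of the $j$th factor lie in $0<|z|<1$. In particular, $Q(0,\eta_2,t_2)\ne0$. Its conjugate $Q(0,\eta_1,t_1)$ is then also non-zero, so $P(0)\ne0$. By Lemma~\ref{large}, the first factor has five real roots in $(-1,1)$ and one root $\al$ with
\begin{equation}\label{size}
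\eta<\al<\eta^3(2\eta^6+2)^4<17\eta^{27}.
\end{equation}
Lemma~\ref{irred} shows that $\al$ is a Pisot number with minimal polynomial $P$. In particular, the $d$ roots of $P$ are distinct.

Suppose that $\eta_j$ is real for some $j\ge2$. Then $t_j>2$ and $|\eta_jt_j|<2$. By Lemma~\ref{line}, the six members of $S(\eta_j,t_j)$ form two collinear triples, which are interchanged by complex conjugation. The six numbers are distinct, so none of them is real. Thus each real conjugate $\eta_j\ne\eta$ gives two collinear triples of non-real conjugates of $\al$.

It remains to choose $\eta$. For an integer $N\ge5^{n-1}+1$, consider
\[
g(x)=x^n-Nx^{n-1}+1 .
\]
On the circle $|x|=1/5$ we have $|Nx^{n-1}|\ge1+5^{1-n}>|x^n+1|$. By Rouch\'e's theorem, $g$ has $n-1$ roots in $|x|<1/5$. One of them is real, because $g(0)>0>g(1/5)$. Since $g(N-1)<0<g(N)$, the remaining root $\eta$ lies in $(N-1,N)$. By Lemma~\ref{irred}, it is a Pisot number of degree $n$, and it satisfies \eqref{fifth}.

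The corresponding $\al$ has three non-real conjugates on a line. By \eqref{size}, it tends to infinity with $N$, so we obtain infinitely many examples. For $N=5^{n-1}+1$ we have $\eta<5^n/2$, and \eqref{size} gives
\[
\al<5^{27n}=5^{9d/2}<1400^d .
\]
The case $n=2$, $N=6$ is the example \eqref{example}.

For the last assertion, consider instead
\[
x^n-N\prod_{k=6}^{n+4}(kx-1).
\]
As the integer $N$ tends to infinity, this polynomial has $n-1$ real roots tending to $1/6,\dots,1/(n+4)$. The sum of its roots is $N\prod_{k=6}^{n+4}k$, so the remaining root $\eta$ tends to $+\infty$. By Lemma~\ref{irred}, for large $N$ the number $\eta$ is a totally real Pisot number of degree $n$ satisfying \eqref{fifth}. The corresponding $\al$ has six real conjugates, namely the members of $S(\eta_1,t_1)$. Its other $d-6$ conjugates are non-real and split into $2(n-1)$ collinear triples. Again $\al\to\infty$ by \eqref{size}.
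\end{proof}

\begin{proof}[Proof of Theorem~\ref{slopes}]
$(i)$ Put $\rho=(1-is)/(1+is)$. Let $\al\in\mathcal P(s)$, and let $\al_1,\al_2$ be two of its conjugates on the line in question, with $\al_1\notin\R$. Then
\begin{equation}\label{rho}
\overline{\al_1}-\overline{\al_2}=\rho(\al_1-\al_2).
\end{equation}
Hence $\rho$ is algebraic. The largest modulus $R$ of its conjugates depends only on $s$.

The line is not vertical, so $\overline{\al_1}$ differs from each of $\al_1,\al_2,\overline{\al_2}$. An automorphism of $\overline{\Q}$ that takes $\overline{\al_1}$ to $\al$ therefore takes these three numbers into the unit disc. Applying it to \eqref{rho}, we find that $\al<2R+1$. Theorem~\ref{lower} now bounds the degree of $\al$ in terms of $R$, so $\mathcal P(s)$ is finite.

$(ii)$ Let $J$ be a non-empty open subinterval of $(0,\pi/2)$ not containing $\pi/4$. It suffices to find $\psi\in J$ such that $\mathcal P(\tan2\psi)$ contains a number of degree $12$.

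For $\ga=a+b\sqrt2\in\Z[\sqrt2]$, write $\ga'=a-b\sqrt2$, so that $\ga=\ga'+2b\sqrt2$. The positive integer multiples of $\sqrt2$ are dense modulo $1$. Hence there are arbitrarily large $\ga$ for which $\ga'$ lies in a prescribed open interval.

First choose $\eta\in\Z[\sqrt2]$ with $\eta>7$ and $\eta'\in\cos J$. In particular, $0<\eta'<1$. Then choose $t\in\Z[\sqrt2]$ with $t>\eta^8$ and $2<t'<2.01$, where $t'$ is so close to $2$ that
\[
\eta't'=2\cos\psi\quad\text{for some }\psi\in J .
\]
Put $\lambda=3+2\sqrt2$, so that $1<\lambda<6$ and $0<\lambda'<1/5$. The polynomial
\[
P(x)=\lambda^6\,Q(x/\lambda,\eta,t)\cdot(\lambda')^6\,Q(x/\lambda',\eta',t')
\]
is the product of two conjugate monic polynomials over $\Z[\sqrt2]$, so it lies in $\Z[x]$. Its twelve roots are the members of $\lambda S(\eta,t)$ and $\lambda'S(\eta',t')$.

By Lemma~\ref{large}, one member of $\lambda S(\eta,t)$ exceeds $1$, and the other five have modulus less than $6\cdot1.01/7<1$. For the parameters $(\eta',t')$ we have $|u|=1$ and, by Lemma~\ref{small}$(i)$, $|w|<5/3$. By \eqref{A1}, the members of $\lambda'S(\eta',t')$ therefore have modulus less than
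\[
\frac15\left(\frac{25}9+1\right)<1 .
\]
They are non-zero by Lemma~\ref{line}. So $Q(0,\eta',t')$ and its conjugate $Q(0,\eta,t)$ are non-zero, and $P(0)\ne0$.

By Lemma~\ref{irred}, $P$ is the minimal polynomial of a Pisot number of degree $12$, and so its roots are distinct. By Lemma~\ref{line}, three of them lie on a line with direction $e^{2i\psi}$. This line has slope $\tan2\psi\ne0$, which completes the proof.
\end{proof}

\end{document}
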